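\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
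\newcommand{\Sing}{\operatorname{Sing}}

\title{Plurigenera and Milnor numbers of complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the plurigenera $\delta_m$, $m\ge 2$, of an arbitrary isolated
complete intersection singularity by its Milnor number. The constant is
optimal for every dimension, every codimension and every $m\ge2$. This is
the pluricanonical form of the inequality conjectured for the geometric
genus by Durfee and by Kerner and N\'emethi. We also obtain an optimal
bound for the volume of the singularity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(X,0)$ be a normal isolated singularity of dimension $n\ge2$, and let
$\pi:Y\to X$ be a resolution whose exceptional set $E$ is an SNC divisor.
Flenner and Zaidenberg \cite{FZ} studied the sheaves
$$
\cL^m_X=\pi_*\cO_Y(mK_Y+mE)\quad\mbox{and}\quad
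\cL^{2,m}_X=\pi_*\cO_Y(mK_Y+(m-1)E).
$$
Their colengths in $\cO_X(mK_X)$ are the plurigenera $\lambda_m$ of Morales
\cite{Mo} and $\delta_m$ of Watanabe \cite{Wa}. Thus $\delta_1$ is the
geometric genus $p_g$. The number
$\vol(X,0)=\lim n!\,\lambda_m/m^n$ is the volume of the singularity
\cite{Wah, Fu, BFF}.

For a quasihomogeneous singularity all plurigenera can be read off from the
grading \cite[\S 2.4]{FZ}. Without a $\C^*$-action there is no such formula,
and one would like to control them by topology. For complete intersections
the natural quantity is the Milnor number $\mu$. Durfee \cite{Du} conjectured
that $6p_g\le\mu$ for surfaces. Kerner and N\'emethi \cite{KN1} found that
the constant has to depend on the codimension $r$. Put
$$
C_m(n,r):=\frac{(r-1)!}{(n+r-1)!}\int_{[m-1,m]^r}(t_1+\dots+t_r)^n\,dt .
$$
Their corrected conjecture says that $p_g\le C_1(n,r)\,\mu$ if $n\ge3$ or
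$r=1$; for $n=2$ and $r\ge 2$ this inequality can fail. It has been verified
for quasihomogeneous hypersurfaces \cite{YZ}, for homogeneous complete
intersections \cite{KN1}, and for certain Newton non-degenerate ones
\cite{KN2}. For surfaces see also \cite{KoN, En}, and \cite{Ok} for relations
between $\delta_2$ and $\mu$.

Our main result is the corresponding inequality for all higher plurigenera.
It needs no homogeneity or non-degeneracy, and surfaces are no exception:
{\em if $(X,0)$ is an isolated complete intersection singularity of dimension
$n\ge2$ and embedding dimension $n+r>n$, then
$$
\delta_m<C_m(n,r)\,\mu\qquad\mbox{for all } m\ge2,
$$
and no smaller constant works for any $n$, $r$ and $m$}; see \ref{main} and
\ref{cones}. For hypersurfaces this reads
$$
(n+1)!\,\delta_m<\bigl(m^{n+1}-(m-1)^{n+1}\bigr)\,\mu ,
$$
and in every codimension $\delta_m<(m-\frac12)^n\mu$, see \ref{uniform}.
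We do not prove the conjecture for $m=1$; the obstacle is explained in
\ref{m=1}.

The proof rests on a bound for the volume. {\em If $\mu'$ is the Milnor
number of a general hyperplane section, then}
$$
\binom{n+r-1}{n}\vol(X,0)\le r^n(\mu-\mu').
$$
A finer version is an equality for cones over complete intersections of equal
degrees; see \ref{volthm}. On the way we extend Teissier's inequalities for
sectional Milnor numbers \cite{Te} to complete intersections, see
\ref{logconv}. As a global application we give a criterion for the smooth
locus of a projective variety to be of log general type, see \ref{global}.

In Section 1 we attach a convex function to a graded family of modules, in
the spirit of the theory of Okounkov bodies \cite{LM}. In Section 2 this is
applied to the Jacobian module and gives the bound for the volume. In Section 3
we pass to characteristic $p$ and estimate $\delta_m$ by differentiating
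$(f_1\cdots f_r)^{p-1}$, where the $f_i$ are the equations of $X$. The link
between derivatives and Frobenius roots comes from \cite{ABL}, and that
between Frobenius maps and discrepancies from \cite{HW}.

The ground field is $\C$, except in Section 3.1. We write $\ell$ for length,
$t_+=\max(t,0)$, and $|\xi|$ for the sum of the entries of a vector
$\xi\in\R^r_{\ge0}$.

\section{Graded families of modules}

\subsection{Multiplicities of ideals}

\begin{nota}\label{facts}
In this section $(O,\fm)$ is the local ring of a closed point on a reduced
scheme of finite type over $\C$, of pure dimension $d\ge1$. We denote by
$e(\fa)$ the multiplicity of an ideal of finite colength, with $e(O)=0$. We
use two known results. The first is the Minkowski inequality of Teissier and
Rees--Sharp \cite[\S17.7]{HS}:
\begin{equation}\label{mink}
e(\fa\fb)^{1/d}\le e(\fa)^{1/d}+e(\fb)^{1/d}.
\end{equation}
The second is the volume formula of Cutkosky \cite{Cu}. If $\fa_k$, $k\ge1$,
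are ideals of finite colength with $\fa_j\fa_k\subseteq\fa_{j+k}$, then the
following limits exist and agree:
\begin{equation}\label{cut}
\lim_{k\to\infty} d!\,\ell(O/\fa_k)/k^d=\lim_{k\to\infty} e(\fa_k)/k^d.
\end{equation}
(If some $\fa_k$ is the unit ideal, both limits are clearly zero.)
\end{nota}

The following estimate is standard (cf.\ \cite{JW}).

\begin{lem}\label{gens}
There is a constant $K$ such that $\ell(\fa/\fm^j\fa)\le Kj(j+k)^{d-1}$ for
all $j,k\ge0$ and all ideals $\fa\supseteq\fm^k$.
\end{lem}

\begin{proof}
Choose $x\in\fm$ with $\dim O/xO=d-1$. If $\fb\supseteq\fm^i$, then
$$
\ell(\fb/\fm\fb)\le\ell\bigl((\fm\fb:x)/\fm\fb\bigr)
=\ell\bigl(O/(\fm\fb+xO)\bigr)\le\ell\bigl(O/(\fm^{i+1}+xO)\bigr)
\le K(i+1)^{d-1}.
$$
Apply this to $\fb=\fa,\fm\fa,\dots,\fm^{j-1}\fa$.
\end{proof}

\subsection{The convex function of a graded family}

\begin{defi}\label{family}
Let $S=O[z_1,\dots,z_r]=\bigoplus_k S_k$, and let
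$\rho_k=\binom{k+r-1}{k}$ be the rank of $S_k$. A {\em graded family} $\cM$ is
a sequence of submodules $\cM_k\subseteq S_k$ of finite colength with
$\cM_0=O$ and $\cM_j\cM_k\subseteq\cM_{j+k}$.

Order the monomials of each degree lexicographically. For $\alpha\in\N^r$ let
$I_\alpha\subseteq O$ be the ideal of coefficients of $z^\alpha$ in those
elements of $\cM_{|\alpha|}$ that involve no monomial larger than $z^\alpha$.
We call the $I_\alpha$ the {\em initial ideals} of $\cM$. If
$\fm^cS_1\subseteq\cM_1$, then
\begin{equation}\label{init}
I_\alpha I_\beta\subseteq I_{\alpha+\beta},\qquad
\fm^{c|\alpha|}\subseteq I_\alpha,\qquad
\ell(S_k/\cM_k)=\sum_{|\alpha|=k}\ell(O/I_\alpha).
\end{equation}
We write $\Sigma=\{\xi\in\R^r_{>0}:|\xi|=1\}$, and $\sigma$ for the uniform
probability measure on $\Sigma$.
\end{defi}

\begin{prop}\label{convex}
For each graded family $\cM$ there is a continuous convex function
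$\Phi\ge0$ on $\R^r_{>0}$, homogeneous of degree one and bounded on $\Sigma$,
with the following properties.
\begin{enumerate}
\item[(a)] If $\alpha_k\in\N^r$ and $\alpha_k/k\to\xi\in\R^r_{>0}$, then
$e(I_{\alpha_k})^{1/d}/k\to\Phi(\xi)$. Moreover,
$e(I_\alpha)^{1/d}\le K|\alpha|$ for a constant $K$.
\item[(b)] We have
$$
w(\cM):=\lim_{k\to\infty}\frac{d!\,\ell(S_k/\cM_k)}{k^d\rho_k}
=\int_\Sigma\Phi^d\,d\sigma .
$$
\end{enumerate}
\end{prop}

\begin{proof}
Put $\varphi(\alpha)=e(I_\alpha)^{1/d}$ and
$\chi(\alpha)=d!\,\ell(O/I_\alpha)$. By (\ref{mink}) and (\ref{init}),
$\varphi$ is subadditive. Since
$\fm^{c|\beta|}I_\alpha\subseteq I_{\alpha+\beta}$, (\ref{mink}) and
\ref{gens} provide a constant $K$ with
\begin{equation}\label{lip}
\varphi(\alpha+\beta)\le\varphi(\alpha)+K|\beta|,\qquad
\chi(\alpha+\beta)\le\chi(\alpha)+K|\beta|\,|\alpha+\beta|^{d-1}.
\end{equation}
For rational $\xi$ let $\Phi(\xi)=\lim\varphi(k\xi)/k$, where $k$ runs over
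the integers for which $k\xi$ is integral. By (\ref{cut}) this limit exists,
and $\chi(k\xi)/k^d\to\Phi(\xi)^d$. The function $\Phi$ is subadditive and
homogeneous, and $0\le\Phi(\xi)\le K|\xi|$. Hence it extends to a continuous
convex function on $\R^r_{>0}$.

Now let $\alpha_k/k\to\xi$. Choose rational vectors $\xi'<\xi<\xi''$
(entrywise), and let $k'$ be the largest multiple of their common denominator
not exceeding $k$. For large $k$ we have $k'\xi'\le\alpha_k\le k'\xi''$. Apply
(\ref{lip}) to both inequalities, and let $\xi'$ and $\xi''$ tend to $\xi$.
This gives $\varphi(\alpha_k)/k\to\Phi(\xi)$ and
$\chi(\alpha_k)/k^d\to\Phi(\xi)^d$. So (a) holds, and (b) follows from
(\ref{init}) by bounded convergence.
\end{proof}

\begin{sit}\label{BR}
The powers $M^k\subseteq S_k$ of a submodule $M\subseteq S_1$ of finite
colength form a graded family. Its Buchsbaum--Rim multiplicity \cite{BR} is
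$e(M)=\binom{d+r-1}{d}\,w\bigl((M^k)_k\bigr)$.
\end{sit}

\subsection{An averaging inequality}

\begin{lem}\label{harris}
Let $\psi\ge0$ be a bounded convex function on $\Sigma$, and let $W\ge0$ be a
non-decreasing function on $[0,r]$. Then
$$
\int_{[0,1]^r}W(|\xi|)\,\psi(\xi/|\xi|)\,d\xi\le
\int_{[0,1]^r}W(|\xi|)\,d\xi\cdot\int_\Sigma\psi\,d\sigma .
$$
\end{lem}

\begin{proof}
Averaging over permutations, we may assume that $\psi$ is symmetric. We may
then restrict to the chamber $1>\xi_1>\dots>\xi_r>0$. In the coordinates
$t_1=\xi_1$, $t_i=\xi_i/\xi_{i-1}$, the normalized Lebesgue measure on the
chamber is a product probability measure on $(0,1)^r$. Let $\mathbb E$ denote
its expectation.

The function $|\xi|$ increases with each $t_i$. The function
$\Psi:=\psi(\xi/|\xi|)$ is non-increasing in each $t_i$. Indeed, increasing
$t_i$ multiplies $\xi_i,\dots,\xi_r$ by a common factor larger than one, so
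no partial sum $(\xi_1+\dots+\xi_j)/|\xi|$ increases. The new point of
$\Sigma$ is therefore a convex combination of permutations of the old one
\cite[Ch.~4]{MO}.

By Harris's inequality \cite{Ha}, bounded functions on a product of intervals
that are monotone in the same sense in all variables are non-negatively
correlated for every product measure. Applying it to the pairs
$(-W(|\xi|),\Psi)$ and $(\mathbf 1_{|\xi|\le1},\Psi)$, we get
$$
\mathbb E(W\Psi)\le\mathbb E(W)\,\mathbb E(\Psi),\qquad
\mathbb E(\Psi)\le\mathbb E\bigl(\Psi\bigm| |\xi|\le1\bigr)
=\int_\Sigma\psi\,d\sigma. \qedhere
$$
\end{proof}

\section{The Jacobian module and the volume}

\subsection{Plurigenera of complete intersections}

\begin{nota}\label{setup}
From now on $(X,0)\subseteq(\C^N,0)$ is an isolated complete intersection
singularity of dimension $n\ge2$ and embedding dimension $N=n+r$, $r\ge1$. Its
equations $f_1,\dots,f_r$ have order at least two. By finite determinacy we
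may take them to be polynomials. Let $(R,\fm)$ be the algebraic local ring of
$X$ at $0$; it is a normal Cohen--Macaulay domain. The {\em Jacobian module}
$M\subseteq S_1\subseteq S=R[z_1,\dots,z_r]$ is generated by the elements
$$
\sum_{i=1}^r\frac{\partial f_i}{\partial x_j}\,z_i,\qquad j=1,\dots,N.
$$
It has finite colength and lies in $\fm S_1$. Let $J\subseteq R$ be the ideal
of maximal minors of the Jacobian matrix.

Let $\omega$ be the residue of $dx_1\wedge\dots\wedge dx_N/(f_1\cdots f_r)$,
which generates the canonical module. Fix a resolution $\pi:Y\to X$ that is an
isomorphism off $0$ and has SNC exceptional divisor $E=\sum E_i$. Put
$v_i=\ord_{E_i}$ and $a_i=1+\ord_{E_i}\pi^*\omega$. After division by
$\omega^{\otimes m}$, the stalks of $\cL^m_X$ and $\cL^{2,m}_X$ become the
ideals
$$
\fp_m=\{g\in R: v_i(g)\ge-ma_i\ \ \forall i\},\qquad
\fq_m=\{g\in R: v_i(g)>-ma_i\ \ \forall i\}.
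$$
Thus $\lambda_m=\ell(R/\fp_m)$ and $\delta_m=\ell(R/\fq_m)$. We have
$\fp_j\fp_k\subseteq\fp_{j+k}$ and $\fm\fp_k\subseteq\fq_k$. By (\ref{cut}),
\begin{equation}\label{voldef}
\vol(X,0)=\lim_{k\to\infty}e(\fp_k)/k^n .
\end{equation}
\end{nota}

\begin{lem}\label{jac}
For all $i$ we have $v_i(J)-n\,v_i(\fm)\ge-a_i$.
\end{lem}

\begin{proof}
Each maximal minor $D$ of the Jacobian matrix satisfies
$\pm D\omega=dx_{j_1}\wedge\dots\wedge dx_{j_n}$, where $j_1,\dots,j_n$ are
the omitted columns. After division by $x_{j_1}\cdots x_{j_n}$ this form has at
most a simple pole along $E_i$. Hence $v_i(D)+a_i\ge n\,v_i(\fm)$.
\end{proof}

\subsection{General linear sections}

\begin{nota}\label{sections}
Choose linear forms $h_n,h_{n-1},\dots,h_1$ one after the other, each of them
general. Put $R_n=R$ and $R_{d-1}=R_d/h_dR_d$. For $d\ge1$ the ring $R_d$
belongs to an isolated complete intersection singularity of dimension $d$. It
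is reduced, and normal if $d\ge2$. Let $\mu_d$ be its Milnor number, so that
$\mu_n=\mu$ and $\mu_{n-1}=\mu'$. As usual $\mu_0=\ell(R_0)-1$, and we put
$\mu_{-1}=1$. For $0\le d\le n$ let
$$
e_d=\mu_d+\mu_{d-1},\qquad B_d=\binom{d+r-1}{d},\qquad \eps_d=e_d/B_d ,
$$
and for $d\ge1$ let $u_d=\eps_{d-1}/\eps_d$. Let $M_d$ be the image of $M$ in
$R_d[z]$. For $d\ge1$ and real $t\ge0$ the submodules
$$
M_d^k:h_d^{\lfloor tk\rfloor}\ \subseteq\ R_d[z]_k
$$
form a graded family over $R_d$. We denote its invariant $w$ from
\ref{convex} by $V_d(t)$, and its convex function by $\Phi_{d,t}$. The
function $V_d$ is non-negative and non-increasing.
\end{nota}

The next lemma is well known (cf.\ \cite{Kl}).

\begin{lem}\label{LG}
For $1\le d\le n$ we have $e(M_d)=e_d$, that is, $V_d(0)=\eps_d$.
\end{lem}

\begin{proof}
Over a $d$-dimensional ring, $d+r-1$ general linear combinations of the
generators of a submodule of finite colength in a free module of rank $r$
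generate a reduction \cite[Ch.~16]{HS}. So the derivatives of
$(f_1,\dots,f_r)$ along the hyperplane $h_n=0$ generate a reduction
$M'$ of $M$. As $R$ is Cohen--Macaulay, $e(M')$ is the colength of the ideal
of maximal minors of $M'$ \cite{BR}. By the L\^e--Greuel formula
\cite[Ch.~5]{Lo} this colength is $\mu_n+\mu_{n-1}$. The image of $M'$ in
$R_{n-1}[z]$ is the Jacobian module of $R_{n-1}$, and it is a reduction of
$M_{n-1}$. Now repeat the argument.
\end{proof}

\begin{lem}\label{colon}
If $d\ge2$, there is an integer $c$ such that
$\fm^{j+c}\,(M_d^k:h_d^j)\subseteq M_d^k$ for all $j,k\ge0$.
\end{lem}

\begin{proof}
Let $\cR=\bigoplus_kM_d^k\subseteq R_d[z]$. The two rings agree after
inverting any nonzero element of $\fm$, and $R_d[z]$ is normal. So the
normalization $\bar\cR$ of $\cR$ lies in $R_d[z]$. It is finite over $\cR$,
whence $\fm^c\bar\cR\subseteq\cR$ for some $c$.

Let $\nu_1,\dots,\nu_s$ be the valuations of the height one primes of
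$\bar\cR$ that contain $\fm$. The valuation rings of all other height one
primes contain $R_d[z]$. Therefore
$$
\bar\cR=\{g\in R_d[z]:\nu_1(g)\ge0,\dots,\nu_s(g)\ge0\}.
$$
Since $h_d$ is general, $\nu_i(h_d)=\nu_i(\fm)$ for all $i$. Thus
$h_d^jg\in\cR$ implies $\fm^jg\subseteq\bar\cR$, and so
$\fm^{j+c}g\subseteq\cR$.
\end{proof}

\begin{prop}\label{slices}
For $t\ge0$ the following hold.
\begin{enumerate}
\item[(a)] If $1\le d\le n$, then $V_d(t)\ge\eps_d\,(1-tu_d)_+^d$.
\item[(b)] If $2\le d\le n$ and $u=u_{d-1}$, then
$$
V_d(t)\le\eps_d-\frac{\eps_{d-1}}{u}\bigl(1-(1-tu)_+^d\bigr).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Write $h=h_d$, $F_k=R_d[z]_k$ and $\bar F_k=F_k/hF_k$. For a submodule
$P\subseteq F_k$ there is an exact sequence
$$
0\to F_k/(P:h)\xrightarrow{\ h\ }F_k/P\to F_k/(P+hF_k)\to0 .
$$
If $P_{k,i}$ is the image of $M_d^k:h^i$ in $\bar F_k$, it follows that
\begin{equation}\label{telescope}
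\ell(F_k/M_d^k)-\ell\bigl(F_k/(M_d^k:h^j)\bigr)
=\sum_{i=0}^{j-1}\ell(\bar F_k/P_{k,i}).
\end{equation}

(a) We have $P_{k,i}\supseteq M_{d-1}^k$. So (\ref{telescope}) and \ref{LG}
give
\begin{equation}\label{first}
V_d(t)\ge\eps_d-d\,t\,\eps_{d-1}.
\end{equation}
(For $d=1$ use $\ell(\bar F_k)=\rho_k\eps_0$.) Let $\theta\in(0,1)$ be
rational. If $\theta k$ is an integer, then
$$
\bigl(M_d^{\theta k}:h^{\lfloor\theta tk\rfloor}\bigr)\cdot M_d^{(1-\theta)k}
\subseteq M_d^k:h^{\lfloor\theta tk\rfloor}.
$$
Passing to initial ideals and using (\ref{mink}), we obtain
$\Phi_{d,\theta t}\le\theta\,\Phi_{d,t}+(1-\theta)\,\Phi_{d,0}$. By
\ref{convex} (b) and the triangle inequality in $L^d(\sigma)$,
$$
V_d(\theta t)^{1/d}\le\theta\,V_d(t)^{1/d}+(1-\theta)\,\eps_d^{1/d}.
$$
Bound the left side from below by (\ref{first}), subtract $\eps_d^{1/d}$,
divide by $\theta$, and let $\theta\to0$. The result is
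$V_d(t)^{1/d}\ge\eps_d^{1/d}(1-tu_d)$.

(b) By \ref{colon} we have $P_{k,i}\subseteq M_{d-1}^k:h_{d-1}^{i+c}$. Take
$j=\lfloor tk\rfloor$ in (\ref{telescope}) and let $k\to\infty$. Comparison
with Riemann sums of the monotone function $V_{d-1}$ gives
$$
\eps_d-V_d(t)\ge d\int_0^tV_{d-1}(s)\,ds .
$$
Now insert the bound (a) for $V_{d-1}$ and integrate.
\end{proof}

For $r=1$ the following inequalities are due to Teissier \cite{Te}.

\begin{cor}\label{logconv}
We have $\eps_0\le\eps_1$ and $\eps_{d-1}^2\le\eps_d\,\eps_{d-2}$ for
$2\le d\le n$. Equivalently, $1\ge u_1\ge\dots\ge u_n$.
\end{cor}

\begin{proof}
Since $M_1\subseteq\fm R_1[z]_1$, the number $\eps_1$ is at least the
multiplicity of $R_1$, which is $\eps_0$. For the other inequalities take $t$
large in \ref{slices} (b) and use $V_d(t)\ge0$.
\end{proof}

\begin{lem}\label{numeric}
For integers $d\ge2$, $r\ge1$ and real $u\in(0,1]$ we have
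$$
\frac{d+r-1}{d\,u}\Bigl(1-\bigl(1-\tfrac{du}{r}\bigr)_+^d\Bigr)
+\frac{(d-1)\,u}{d+r-2}\ge2 .
$$
\end{lem}

\begin{proof}
Let $\theta=\min(1,d/r)$. Then $(1-du/r)_+^d\le(1-\theta u)^2$, so the left
side is at least
$$
\frac{d+r-1}{d}\,\theta\,(2-\theta u)+\frac{(d-1)\,u}{d+r-2}.
$$
The coefficient of $u$ in this expression is $\le0$. Hence it suffices to
consider its value at $u=1$. For $r\le d$ that value is
$$
2+\frac{r-1}{d}-\frac{r-1}{d+r-2}\ge2 .
$$
For $r\ge d$ it is $2+r^{-2}\bigl(G(r)-d(d-1)\bigr)$, where
$G(r)=(d-2)r+(d-1)r^2/(d+r-2)$. The function $G$ is increasing, and
$G(d)=d(d-2)+d^2/2\ge d(d-1)$.
\end{proof}

\begin{prop}\label{gain}
We have $1\le\mu_0\le\mu_1\le\dots\le\mu_n$ and
$B_n\,V_n(n/r)\le\mu_n-\mu_{n-1}$.
\end{prop}

\begin{proof}
Let $2\le d\le n$ and $u=u_{d-1}$; by \ref{logconv}, $u\le1$. The definitions
give
$$
B_d\,\eps_{d-1}=\frac{d+r-1}{d}\,e_{d-1},\qquad
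e_{d-2}=\frac{(d-1)\,u}{d+r-2}\,e_{d-1}.
$$
Thus \ref{slices} (b) and \ref{numeric} imply
\begin{equation}\label{second}
0\le B_dV_d(d/r)\le e_d-2e_{d-1}+e_{d-2}
=(\mu_d-\mu_{d-1})-(\mu_{d-2}-\mu_{d-3}).
\end{equation}
Since $R_0\ne\C$, we have $\mu_0\ge1=\mu_{-1}$. Also $\mu_1\ge\mu_0$. For
$r\ge2$ this follows from $e_1=r\eps_1\ge2e_0$. For $r=1$ it holds because a
plane curve of multiplicity $\mu_0+1$ has Milnor number at least $\mu_0^2$.
Now (\ref{second}) shows by induction that $\mu_d\ge\mu_{d-1}$ for all $d$.
The case $d=n$ of (\ref{second}) then gives the last assertion.
\end{proof}

\subsection{Bounding the volume}

\begin{thm}\label{volthm}
With the notation of \ref{setup} and \ref{sections}, and with $u=u_{n-1}$, we
have
\begin{equation}\label{volsharp}
\frac{\vol(X,0)}{r^n}\le
\eps_n-\frac{\eps_{n-1}}{u}\Bigl(1-\bigl(1-\tfrac{nu}{r}\bigr)_+^n\Bigr)
\end{equation}
and
\begin{equation}\label{volmu}
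\binom{n+r-1}{n}\,\frac{\vol(X,0)}{r^n}\le\mu-\mu' .
\end{equation}
\end{thm}

\begin{proof}
By \ref{slices} (b) and \ref{gain} it is enough to prove that
$\vol(X,0)\le r^nV_n(n/r)$. Write $h=h_n$; as $h$ is general,
$v_i(h)=v_i(\fm)$ for all $i$. Fix $k$, put $j=\lfloor nk/r\rfloor$, and let
$I'_\alpha$, $|\alpha|=k$, be the initial ideals of $M^k:h^j$. The number
$q=k\rho_k/r=\sum_{|\alpha|=k}\alpha_1$ is an integer. We claim that
\begin{equation}\label{product}
\prod_{|\alpha|=k}I'_\alpha\subseteq\fp_q .
\end{equation}

Choose $c_\alpha\in I'_\alpha$ for each $\alpha$. There is an element of $M^k$
in which $z^\alpha$ has coefficient $h^jc_\alpha$ and no larger monomial
occurs. These $\rho_k$ elements form a triangular matrix with determinant
$\prod h^jc_\alpha$.

Over the valuation ring of $v_i$, the module $M$ spans a lattice whose
determinant has value $v_i(J)$. The module $M^k$ spans the $k$-th symmetric
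power of this lattice, whose determinant has value $q\,v_i(J)$. Since
$j\rho_k\le nq$, we get from \ref{jac}
$$
v_i\Bigl(\prod c_\alpha\Bigr)\ge q\,v_i(J)-j\rho_k\,v_i(\fm)
\ge q\bigl(v_i(J)-n\,v_i(\fm)\bigr)\ge-qa_i .
$$
This proves (\ref{product}).

By (\ref{mink}) it follows that
$e(\fp_q)^{1/n}\le\sum_{|\alpha|=k}e(I'_\alpha)^{1/n}$. Divide by
$k\rho_k=rq$ and let $k\to\infty$. Using (\ref{voldef}), \ref{convex} and
H\"older's inequality, we obtain
$$
\frac{\vol(X,0)^{1/n}}{r}\le\int_\Sigma\Phi_{n,n/r}\,d\sigma
\le V_n(n/r)^{1/n}. \qedhere
$$
\end{proof}

\section{Bounding the plurigenera}

In this section $I_\alpha$ are the initial ideals of the family $(M^k)_k$, and
$\Phi=\Phi_{n,0}$ is its convex function. By \ref{convex} and \ref{LG},
\begin{equation}\label{total}
B_n\int_\Sigma\Phi^n\,d\sigma=\mu+\mu'.
\end{equation}

\subsection{Reduction modulo $p$}

\begin{sit}\label{modp}
Spread out $X$, $\pi$, the divisors $E_i$ and the form $\omega$ over a
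finitely generated subring of $\C$. Consider the geometric fibre over a closed
point in a suitable dense open subset of its spectrum. It is defined over an
algebraically closed field $\kappa$ of characteristic $p$, and $p$ can be
taken arbitrarily large. The fibre is again a normal complete intersection
with an SNC resolution and the same numbers $a_i$.

For such a fibre we define $R$, $M$, $\fp_j$, $\fq_j$ and $I_\alpha$ by the
same formulas as before. For one fixed $m$, generic flatness and base change
allow us to assume that $\ell(R/\fq_m)$ is still $\delta_m$. In the same way
we can preserve finitely many given inclusions and colengths.
\end{sit}

\begin{lem}\label{frob}
In characteristic $p$, put $\fg=\fq_{(m-1)p+1}$. Then
$$
p^N\,\ell(R/\fq_m)\le\sum_{\beta\in\{0,\dots,p-1\}^r}\ell(R/\fg I_\beta).
$$
\end{lem}

\begin{proof}
Let $A$ be the local ring of $\kappa[x_1,\dots,x_N]$ at the origin. Put
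$I=(f_1,\dots,f_r)A$ and $f=f_1\cdots f_r$, and let $Q\subseteq A$ be the
preimage of $\fq_m$. The Frobenius power $Q^{[p]}$ has colength
$p^N\ell(R/\fq_m)$, since the Frobenius map of $A$ is flat of degree $p^N$.
We first show that
\begin{equation}\label{seed}
gf^{p-1}\in Q^{[p]}\quad\mbox{for all } g\in A \mbox{ with image in }\fg .
\end{equation}

Every $b\in A$ can be written uniquely as $b=\sum_\gamma b_\gamma^px^\gamma$
with $\gamma\in\{0,\dots,p-1\}^N$. Let $\tau(b)=b_{(p-1,\dots,p-1)}$. Each
$b_\gamma$ is the value of $\tau$ on a multiple of $b$. Hence
$\tau(Ab)\subseteq Q$ implies $b\in Q^{[p]}$.

By Fedder's lemma \cite{Fe}, the map $g\mapsto\tau(gf^{p-1})$ induces a
generator $\psi$ of the $F_*R$-module $\Hom_R(F_*R,R)$, where $F$ is the
Frobenius map. The Cartier operator $\mathcal C$ on $n$-forms, read through
$\omega$, is another generator \cite[\S1.3]{BK}. So
$\psi(g)\,\omega=\mathcal C(\eta g\omega)$ for a unit $\eta\in R$.

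Let $g\in\fg$, and let $t$ be a local equation of $E_i$. By the definition of
$\fg$, the form $t^{(m-1)pa_i}\eta g\omega$ is regular at the generic point of
$E_i$. The Cartier operator is $p^{-1}$-linear and preserves regular forms.
Therefore $t^{(m-1)a_i}\psi(g)\,\omega$ is regular there as well, which means
that $v_i(\psi(g))>-ma_i$. Thus $\psi(\fg)\subseteq\fq_m$, and (\ref{seed})
follows.

Now filter $A/I^{[p]}$ by the powers of $I$. As $f_1,\dots,f_r$ is a regular
sequence, the associated graded ring is
$$
H=R[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p),
$$
where $y_i$ is the class of $f_i$. The ideal $Q^{[p]}/I^{[p]}$ has an
associated graded ideal $G\subseteq H$ of the same colength. By (\ref{seed}),
$G$ contains $\fg\cdot(y_1\cdots y_r)^{p-1}$.

The derivation $\partial/\partial x_j$ preserves $I^{[p]}$ and $Q^{[p]}$, and
it maps $I^s$ into $I^{s-1}$. On $H$ it induces the $R$-linear operator
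$$
\sum_{i=1}^r\frac{\partial f_i}{\partial x_j}\,\frac{\partial}{\partial y_i}
$$
of degree $-1$, and this operator preserves $G$. Let $S=R[z]$ act on $H$ by
$z_i=\partial/\partial y_i$. Then $G$ is stable under $M$. Moreover, $H$ is a
free module over $S/(z_1^p,\dots,z_r^p)$ with basis $(y_1\cdots y_r)^{p-1}$.

It follows that $H/G$ is a quotient of the $R$-module
$$
S\Big/\Bigl(\,\bigoplus_{k\ge0}\fg M^k+(z_1^p,\dots,z_r^p)S\Bigr).
$$
Filter the latter by monomials. The piece belonging to $z^\beta$ is a quotient
of $R/\fg I_\beta$, and it vanishes if some $\beta_i\ge p$. This proves the
lemma.
\end{proof}

We return to characteristic zero.

\begin{prop}\label{cube}
For all $m\ge1$,
$$
n!\,\delta_m\le\int_{[0,1]^r}
\bigl(\Phi(\xi)+(m-1)\vol(X,0)^{1/n}\bigr)^n\,d\xi .
$$
\end{prop}

\begin{proof}
Choose an integer $c\ge1$ with $\fm^cS_1\subseteq M$ and $c\ge-a_i$ for all
$i$. Fix $k\ge1$. For $\alpha\in\{0,\dots,k-1\}^r$ put
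$$
\fa_\alpha=\fm^{2cr}\,\fp_{(m-1)k}\,I_\alpha .
$$
Choose a parameter ideal $\fs_\alpha\subseteq\fa_\alpha$ that is a reduction
of $\fa_\alpha$. Since $R$ is Cohen--Macaulay, its colength is
$L_\alpha:=e(\fa_\alpha)$.

Reduce modulo $p$ as in \ref{modp}, preserving the colengths $L_\alpha$ and
the inclusions $\fs_\alpha\subseteq\fa_\alpha$ and $\fm^cS_1\subseteq M$. In
characteristic $p$ we then have $\fm^{c|\beta|}\subseteq I_\beta$ and
$\fm^{ci}\subseteq\fp_i$ for all $\beta$ and $i$.

Put $j=\lfloor p/k\rfloor$. For $\beta\in\{0,\dots,p-1\}^r$ let
$\alpha=\lfloor k\beta/p\rfloor$, taken entrywise. Then $j\alpha\le\beta$ and
$|\beta-j\alpha|\le r(j+k+1)$. Consequently
$$
I_\beta\supseteq\fm^{cr(j+k+1)}I_\alpha^j,\qquad
\fq_{(m-1)p+1}\supseteq\fm^{c((m-1)k+1)+1}\,\fp_{(m-1)k}^j .
$$
If $p$ is large compared with $k$ and $m$, the product of these two ideals
contains $\fa_\alpha^j$, and hence $\fs_\alpha^j$. The colength of
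$\fs_\alpha^j$ is $\binom{j+n-1}{n}L_\alpha$, and each $\alpha$ arises from at
most $(p/k+1)^r$ vectors $\beta$. So \ref{frob} gives
$$
p^N\delta_m\le\Bigl(\frac pk+1\Bigr)^r\binom{j+n-1}{n}\sum_\alpha L_\alpha .
$$
Let $p\to\infty$, and then apply (\ref{mink}) in characteristic zero. We
obtain
$$
n!\,\delta_m\le\frac1{k^r}\sum_\alpha\frac{e(\fa_\alpha)}{k^n}
\le\frac1{k^r}\sum_\alpha\left(
\frac{e(I_\alpha)^{1/n}+e(\fp_{(m-1)k})^{1/n}+2cr\,e(\fm)^{1/n}}{k}
\right)^{\!n}.
$$
Finally let $k\to\infty$. The assertion follows from \ref{convex} (a),
(\ref{voldef}) and bounded convergence.
\end{proof}

\subsection{The main inequality}

\begin{thm}\label{main}
Let $(X,0)$ be an isolated complete intersection singularity of dimension
$n\ge2$ and embedding dimension $n+r$, $r\ge1$, with Milnor number $\mu$. Then
for every $m\ge2$
$$
\lambda_m\le\delta_m<C_m(n,r)\,\mu
=\frac{(r-1)!\,\mu}{(n+r-1)!}\int_{[m-1,m]^r}(t_1+\dots+t_r)^n\,dt .
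$$
\end{thm}

\begin{proof}
The first inequality holds because $\fq_m\subseteq\fp_m$. Put $T=(m-1)r$ and
$y=\vol(X,0)^{1/n}/r$. The integrand in \ref{cube} is
$$
\bigl(|\xi|\,\Phi(\xi/|\xi|)+Ty\bigr)^n\le
(|\xi|+T)^{n-1}\bigl(|\xi|\,\Phi(\xi/|\xi|)^n+Ty^n\bigr),
$$
by convexity of the $n$-th power. To the first summand we apply \ref{harris},
with $\psi=\Phi^n$ and $W(s)=s(s+T)^{n-1}$, and then (\ref{total}). For the
second summand we use $B_ny^n\le\mu-\mu'$, which is (\ref{volmu}). With all
integrals taken over $[0,1]^r$, this yields
\begin{equation}\label{final}
\begin{aligned}
n!\,B_n\,\delta_m&\le\int(|\xi|+T)^{n-1}
\bigl(|\xi|(\mu+\mu')+T(\mu-\mu')\bigr)\,d\xi\\
&=\mu\int(|\xi|+T)^n\,d\xi-\mu'\int(T-|\xi|)(|\xi|+T)^{n-1}\,d\xi .
\end{aligned}
\end{equation}
For $m\ge2$ we have $T\ge r>|\xi|$ almost everywhere, and $\mu'>0$ by
\ref{gain}. So the term that is subtracted is positive. It remains to
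substitute $t_i=\xi_i+m-1$ and to note that $n!\,B_n=(n+r-1)!/(r-1)!$.
\end{proof}

\begin{cor}\label{uniform}
In every codimension we have $\vol(X,0)<n!\,\mu$ and
$\delta_m<(m-\frac12)^n\mu$ for $m\ge2$. For hypersurfaces,
$\vol(X,0)\le\mu-\mu'$ and
$$
(n+1)!\,\delta_m<\bigl(m^{n+1}-(m-1)^{n+1}\bigr)\,\mu\qquad(m\ge2).
$$
\end{cor}

\begin{proof}
The last two statements are the case $r=1$ of (\ref{volmu}) and \ref{main}.
The first follows from (\ref{volmu}), since $r^n\le n!\,B_n$. For the second,
note that for $k\ge1$
$$
\int_{m-1}^mt^k\,dt\le m^{k-1}(m-\tfrac12)\le k!\,(m-\tfrac12)^k .
$$
Expand $(t_1+\dots+t_r)^n$ into its $B_n$ monomials. Each term contributes at
most $n!\,(m-\frac12)^n$ to the integral, whence $C_m(n,r)\le(m-\frac12)^n$.
\end{proof}

\begin{rem}\label{m=1}
For $m=1$ we have $T=0$, so the volume does not enter and the last integral in
(\ref{final}) is negative. The argument then bounds $p_g$ only in terms of
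$\mu+\mu'$, which is weaker than the conjecture of Kerner and N\'emethi. The
restriction $m\ge2$ cannot be dropped from \ref{main}, because the inequality
for $m=1$ fails for some surfaces \cite{KN1}.
\end{rem}

\subsection{Cones and log-Kodaira dimension}

\begin{exa}\label{cones}
Let $X$ be the affine cone over a smooth complete intersection of $r$
hypersurfaces of degree $d$ in $\mathbb P^{N-1}$, where $rd>N$. Let $A$ be its
graded coordinate ring. By \cite{Mo} or \cite[\S2.4]{FZ},
$$
\delta_m=\dim A_{\le m(rd-N)},\qquad\lambda_m=\dim A_{<m(rd-N)} .
$$
The ring $A$ is free over a polynomial ring in $n$ linear forms, with a basis
whose degrees are the numbers $|\beta|$, $\beta\in\{0,\dots,d-1\}^r$. Hence
$\vol(X,0)=d^r(rd-N)^n$, and for $d\to\infty$
$$
\delta_m\sim\frac{d^N}{n!}\int_{[0,1]^r}(mr-|\xi|)^n\,d\xi
=C_m(n,r)\,B_n\,d^N .
$$
The module $M$ has finite colength and is generated in degree $d-1$. So it is
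a reduction of $\fm^{d-1}S_1$, and $\eps_k=d^r(d-1)^k$ for all $k$. In
particular $\mu\sim B_nd^N$.

It follows that (\ref{volsharp}) is an equality for these cones, and that
$$
\delta_m/\mu\to C_m(n,r),\qquad\vol(X,0)/\mu\to r^n/B_n\qquad(d\to\infty).
$$
Thus the constants in \ref{main} and (\ref{volmu}) are optimal for all $n$,
$r$ and $m$. For $r\to\infty$ these two limits tend to $(m-\frac12)^n$ and
$n!$. So the constants in \ref{uniform} are optimal too.
\end{exa}

\begin{cor}\label{global}
Let $Z$ be a projective variety of dimension $n\ge2$ whose singularities are
isolated complete intersections, and assume that $K_Z$ is nef. For
$x\in\Sing Z$ let $n+r_x$ be the embedding dimension, and let $\mu_x$ and
$\mu'_x$ be the Milnor numbers of $(Z,x)$ and of its general hyperplane
section. Then the logarithmic plurigenera of $Z\setminus\Sing Z$ satisfy
$$
\liminf_{m\to\infty}\frac{n!\,\bar p_m(Z\setminus\Sing Z)}{m^n}\ge
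K_Z^n-\sum_{x\in\Sing Z}\frac{r_x^n\,(\mu_x-\mu'_x)}{\binom{n+r_x-1}{n}} .
$$
In particular, $Z\setminus\Sing Z$ is of log general type if
$K_Z^n>n!\sum\mu_x$. If all singular points are hypersurface singularities,
then $K_Z^n>\sum(\mu_x-\mu'_x)$ is enough.
\end{cor}

\begin{proof}
We have
$$
\bar p_m(Z\setminus\Sing Z)=h^0(Z,\cL^m_Z)
\ge h^0(Z,\cO_Z(mK_Z))-\sum_x\lambda_m(Z,x).
$$
Since $K_Z$ is nef, $h^0(Z,\cO_Z(mK_Z))=K_Z^n\,m^n/n!+o(m^n)$. Now apply
(\ref{volmu}) at each singular point.
\end{proof}

\end{document}
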